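\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\real}{\mathbb R}
\newcommand{\integer}{\mathbb Z}
\newcommand{\torus}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title{Multi-Objective Model Checking of Markov Decision Processes\\ in Multiple Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multi-objective model checking for Markov Decision Processes (MDPs) whose transition probabilities are known only up to a finite list of alternatives, called environments. Given $k$ environments and a parity objective for each, we ask which vectors of probabilities can be obtained by a single strategy that is not told the environment.

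We show that an $\epsilon$-approximate Pareto curve, together with strategies for its points, can be computed in time polynomial in the size of the MDP and in $(k/\epsilon)^k$. For fixed $k$ this is a fully polynomial approximation scheme. It needs no discounting, no bound on the horizon, and no separation between the environments. The algorithm is based on a linear program that imposes flow conservation only on low Fourier frequencies.

We also determine the limits of such algorithms. When $k$ is part of the input and $\epsilon$ is given in binary, approximation is EXPTIME-complete; the best earlier upper bound was exponential space. Exact achievability is undecidable, already for two environments and one reachability target. This answers a question of Raskin and Sankur.
\end{abstract}

\section{Introduction}

A Markov Decision Process (MDP) describes a system in which a controller picks actions and chance picks their outcomes. Once a strategy for the controller is fixed, every $\omega$-regular property of the trajectory has a probability. With several properties these probabilities compete, and the object of interest is the set of optimal trade-offs, the \emph{Pareto curve}. Etessami, Kwiatkowska, Vardi and Yannakakis \cite{EKVY08} established the two basic facts about it. One can decide whether a given vector of probabilities is achievable in time polynomial in the MDP. One can also approximate the whole curve within a factor $1+\epsilon$ in time polynomial in the MDP and in $1/\epsilon$.

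Both facts presuppose that all requirements refer to the same transition probabilities. Often they do not. A protocol may have to deliver a message with probability $0.99$ if the channel is sound, and raise an alarm with probability $0.9$ if it is defective, without being told which is the case. Each alternative, or \emph{environment}, has its own probabilities, and one strategy has to serve them all. This is the model of \emph{multiple-environment MDPs} of Raskin and Sankur \cite{RS14}. The controller can now learn from what it sees, and it must weigh what an experiment reveals against what it risks.

A small example shows the difficulty. A coin shows heads with probability $\frac12+2^{-b}$ in the first environment and $\frac12-2^{-b}$ in the second. The controller may toss it repeatedly, but each toss also destroys the system with probability $4^{-b}$. It wins if it names the environment correctly before this happens. By guessing at once it obtains any pair $(p_1,p_2)$ with $p_1+p_2=1$. It can do better by a constant, but only by tossing on the order of $4^b$ times. The description of this MDP has $O(b)$ bits. Thus an algorithm that unfolds the play takes exponential time. So does one that tracks the controller's belief on a grid fine enough to register a single toss.

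In general, we are given an MDP $M$ with $k$ environments and a property $\varphi_i$ for each. A strategy $\sigma$ determines the vector $t^\sigma$ whose $i$th entry is the probability of $\varphi_i$ in environment $i$. A vector $r$ is \emph{achievable} if $t^\sigma\ge r$ for some $\sigma$. An environment may be listed several times, with different properties. The setting of \cite{EKVY08} is the case in which all environments are equal.

We show that the approximation theorem of \cite{EKVY08} remains true in this generality (Theorem~\ref{thm:approx}). An $\epsilon$-approximate Pareto curve, and a strategy for each of its points, can be computed in time polynomial in $|M|$ and $(k/\epsilon)^k$, with probabilities given in binary. For every fixed $k$, this gives fully polynomial approximation schemes for the best worst-case probability over the environments, and for the best average under a prior.

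We show that the exact theorem fails as soon as there are two environments (Theorem~\ref{thm:exact}). It is undecidable whether some strategy reaches a given target with at least a given probability in both. So one hidden bit, which never changes, takes achievability from polynomial time to undecidability. Finally, we show that approximation is EXPTIME-complete when $k$ and a binary $\epsilon$ are part of the input (Theorem~\ref{thm:exptime}).

The algorithm rests on the following idea. What the controller has learned is summarized by a vector of log-likelihoods, which is a sum of increments along the trajectory. Rounding this vector after each step produces errors that accumulate. We instead perturb it once, at the start, by a small random offset. If the density of the offset is a trigonometric polynomial of low degree, then so are the expected numbers of visits, as functions of the vector. Flow conservation then amounts to a small number of linear equations, however long the play and however small the increments.

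\medskip
\noindent{\bf Related work.}
Approximate Pareto curves were studied in general by Papadimitriou and Yannakakis \cite{PY00}. From \cite{EKVY08} we take the description of strategies by flows, and from \cite{CY98,EKVY08} the reduction of $\omega$-regular objectives to a decision about when to stop.

For two environments, Raskin and Sankur \cite{RS14} solved the qualitative problems in polynomial time. They showed that the quantitative problem with a gap $\epsilon$ is decidable and NP-hard, so a running time polynomial in $\log(1/\epsilon)$ is not to be expected. They left the decidability of the exact problem open. For any number of environments, almost-sure reachability \cite{VJJ23} and the value-1 problem for parity objectives \cite{CDRS25} are PSPACE-complete. Chatterjee, Doyen, Raskin and Sankur \cite{CDRS25} solved the gap problem in doubly exponential space. Bordais and Raskin \cite{BR26} improved this to exponential space, and to polynomial space for probabilities in unary. These are the best earlier bounds known to us. The same model is studied, mostly with a finite horizon, under the names multi-model MDP \cite{SKD21} and latent MDP \cite{KECM21}.

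If an adversary may choose the probabilities anew at each step, one obtains multi-objective stochastic games \cite{CFKSW13,BF16,ACKWW20}, where there is no fixed environment to learn. If the hidden state may evolve freely, one obtains general partially observable MDPs, whose values cannot even be approximated \cite{MHC03}.

Several of our tools have precedents. Stopping when a likelihood ratio leaves an interval is Wald's sequential test \cite{Wal47}. Imposing flow equations on finitely many moments is the basis of the relaxations in \cite{LHPT08}. Smoothing a control problem by a perturbation is Krylov's method \cite{Kry00}, and Fourier approximation of utility functions appears in \cite{LD11}. The point here is that a feasible solution of the truncated equations yields an actual strategy, with an error independent of the horizon. Our lower bounds use the prime-power coding of counters \cite{Min67,Con72}, the placing of configurations on a parabola (compare \cite{Mon19}), the removal of subtraction by offsets (compare \cite{BKNPS19}), and the space-bounded verifiers of \cite{GKR15}. Linear recurrences were encoded in MDPs in \cite{PB20}.

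\section{Basics and background}\label{sec:basics}

A \emph{multiple-environment MDP} (MEMDP) $M$ has a finite set $S$ of states, an initial state $u$, a finite nonempty set $\Gamma_s$ of actions at each state $s$, and $k$ transition functions $P_1,\dots,P_k$. Here $P_i(\cdot\mid s,a)$ is a rational probability distribution on $S$. A \emph{strategy} assigns to each finite history of states and actions a distribution on the actions available at its last state. It does not depend on $i$. We write $\Pr_i^\sigma$ for the measure on runs that $\sigma$ induces in environment $i$.

We also allow a strategy to draw a private random seed at the start. This adds no power. The conditional distribution of the seed given a history is the same in all environments, because the transition probabilities cancel. So the seed can be averaged out.

Each objective $\varphi_i$ is a \emph{parity condition}: it gives every state an integer priority, and requires that the least priority seen infinitely often be even. Reaching an absorbing target is a special case. Other $\omega$-regular properties are handled by taking the product with deterministic parity automata, which for fixed properties multiplies the size by a constant. The size $|M|$ includes the objectives, and all numbers are written in binary.

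Let $t_i^\sigma=\Pr_i^\sigma(\varphi_i)$. The \emph{achievable set} is
\[
U=\{r\in[0,1]^k : r\le t^\sigma\text{ for some }\sigma\}.
\]
It is convex, since a seed can select among strategies. Inequalities, products, logarithms and exponentials of vectors are taken coordinatewise, and $\one$ is the all-ones vector. A finite set $Z\subseteq U$ is an \emph{$\epsilon$-approximate Pareto curve} if every $r\in U$ satisfies $r\le(1+\epsilon)z$ for some $z\in Z$. It is an \emph{$\eta$-cover} of $U$ if every $r\in U$ satisfies $r\le z+\eta\one$ for some $z\in Z$. The \emph{worst-case value} and the \emph{average value} of $M$ are
\[
\sup_\sigma\ \min_i t_i^\sigma\qquad\text{and}\qquad\sup_\sigma\ \frac1k\sum_i t_i^\sigma .
\]
An $\epsilon$-approximate Pareto curve gives both of them, and any other nonnegative weighted sum, within a factor $1+\epsilon$.

We use some standard facts about ordinary MDPs \cite{CY98,BK08}. An \emph{end component} is a nonempty set of state-action pairs that is strongly connected and that none of its transitions leaves. Under any strategy, almost surely, the pairs used infinitely often form an end component, and every transition of these pairs is taken infinitely often. Conversely, uniform randomization inside an end component almost surely visits all its states infinitely often. The maximum probability of a parity condition, and a strategy attaining it, can be computed in polynomial time.

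One can also find in polynomial time all states that lie in an end component satisfying several given parity conditions. To do so, compute the maximal end components. If in one of them the least priority of some condition is odd, delete its states of that priority, and repeat.

\section{Stopping problems on a torus}\label{sec:torus}

In this section we treat an auxiliary problem about a single ordinary MDP. Let $\torus=\real/\integer$, and let $\|x\|$ be the distance from $x\in\torus$ to $0$. Call a real number $x$ \emph{exact} if $e^{2\pi\mathrm ix}$ has rational real and imaginary parts. We represent $x$ modulo $1$ by this complex number. Using the points $\pm(1+\mathrm iv)/(1-\mathrm iv)$ with $v$ rational, one finds an exact number within $2^{-b}$ of a given rational in time polynomial in $b$ and the size of that rational.

A \emph{stopping MDP} $N$ is an ordinary MDP, with transition function $Q$ and initial state $u$, in which some actions are \emph{stop actions}. These have no successors and end the play. Each transition $e=(s,a,t)$ has a probability $Q(e)>0$ and a label $\zeta_e\in\torus^d$ with exact coordinates. Let $X_n\in\torus^d$ be the sum of the labels of the first $n$ transitions. Let $\tau$ be the number of transitions made before stopping, and let $(s_\tau,a_\tau)$ be the final state and stop action. We want to describe the possible joint distributions of $(s_\tau,a_\tau)$ and each coordinate of $X_\tau$.

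Fix an accuracy $\delta$ such that $1/\delta\ge2$ is an integer, and put $D=\delta^{-2}$. Choose a set $G_1\subseteq\torus$ of $O(\delta^{-5})$ exact points such that every point of $\torus$ is within $\delta/(7D^2)$ of $G_1$. Let
\[
G=G_1^d,\qquad \Omega=\{\omega\in\integer^d:|\omega_j|<D\text{ for all }j\},\qquad \chi_\omega(x)=e^{2\pi\mathrm i\,\omega\cdot x},
\]
and let $|\omega|_0$ be the number of nonzero coordinates of $\omega$. Consider the linear program in Figure~\ref{fig:LP}. After separating real and imaginary parts, it has rational coefficients. It can be written down in time polynomial in $\delta^{-d}$ and the size of $N$. Its equations for $\omega=0$ are the flow equations of \cite{EKVY08}.

\begin{figure}[t]
\begin{quote}
{\bf Variables:} $y(s,a,g)\ge0$, for all states $s$, all $a\in\Gamma_s$, and all $g\in G$.

\smallskip
{\bf Subject to,} for all states $t$ and all $\omega\in\Omega$:
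\[
\sum_{a\in\Gamma_t}\sum_{g}\chi_\omega(g)\,y(t,a,g)
-\sum_{e=(s,a,t)}Q(e)\sum_g\chi_\omega(g+\zeta_e)\,y(s,a,g)
=\begin{cases}(1-\delta)^{|\omega|_0}&\text{if }t=u,\\0&\text{otherwise.}\end{cases}
\]
\end{quote}
\caption{Flow conservation on low frequencies.}\label{fig:LP}
\end{figure}

Say that a solution $y$ \emph{matches} an almost surely stopping strategy $\sigma$ if, for every coordinate $j$ and every family of $1$-Lipschitz functions $f_{s,a}:\torus\to\real$,
\[
\Bigl|\E^\sigma f_{s_\tau,a_\tau}(X_{\tau,j})-\sum_{(s,a)\text{ stop}}\ \sum_g y(s,a,g)f_{s,a}(g_j)\Bigr|\le2\delta .
\]

\begin{theorem}\label{thm:LP}\mbox{}
\begin{enumerate}[(1.)]
\item If $\sigma$ stops within a bounded number of steps, then some solution $y$ matches $\sigma$, and $\sum_g y(s,a,g)$ equals the expected number of uses of $(s,a)$, for all $(s,a)$.
\item From any solution $y$ one obtains explicitly a strategy $\sigma$ that stops almost surely and is matched by $y$. The expected number of uses of each $(s,a)$ is at most $\sum_g y(s,a,g)$.
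\end{enumerate}
\end{theorem}

\begin{proof}
Write $[x]$ for the point mass at $x$ and $*$ for convolution. Let $\alpha$ be the distribution on $\torus^d$ whose coordinates are independent, each equal to $0$ with probability $1-\delta$ and uniform otherwise. Then $\int\chi_\omega\,d\alpha=(1-\delta)^{|\omega|_0}$. Let $F$ be the distribution whose coordinates are independent, each with the Fej\'er density
\[
\frac1D\Bigl|\sum_{l=0}^{D-1}e^{2\pi\mathrm ilx}\Bigr|^2=\frac{\sin^2(\pi Dx)}{D\sin^2(\pi x)}\le\frac1{4D\|x\|^2}.
\]
The Fourier coefficients of $F$ vanish outside $\Omega$. The displayed bound gives $\int\|x_j\|^2dF\le1/(4D)$. Hence
\begin{equation}\label{eq:small}
\int\|x_j\|\,dF\le\delta/2\qquad\text{and also}\qquad\int\|x_j\|\,d\alpha\le\delta/2 .
\end{equation}

\begin{lemma}\label{lem:quadrature}
For every $x\in\torus^d$ there is a probability distribution $\beta_x$ on $G$ that has the same Fourier coefficients in $\Omega$ as $[x]*\alpha$.
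\end{lemma}

\begin{proof}
By taking products, it suffices to treat $d=1$. Suppose there is no such distribution. A separating hyperplane then gives a real trigonometric polynomial $p$ of degree less than $D$ with
\[
p\ge0\text{ on }G_1,\qquad(1-\delta)p(x)+\delta\textstyle\int p<0 .
\]
Let $-m$ be the minimum of $p$. Then $m>0$, and $q=p+m$ is nonnegative with $\int q<m/\delta$. Every Fourier coefficient of a nonnegative function is bounded by its integral, so $|q'|\le2\pi D^2m/\delta$. But $q$ vanishes at some point, and is at least $m$ at a point within distance $\delta/(7D^2)$ of it. This gives $m\le2\pi m/7$, a contradiction.
\end{proof}

We regard $y(s,a,\cdot)$ as a measure $y_{s,a}$ on $\torus^d$. Summing the equations for $\omega=0$ over all $t$ shows that, in any solution, the measures of the stop actions have total mass $1$.

\medskip\noindent(1.) Let $\mu_{s,a}(x)$ be the expected number of times $n$ at which $(s,a)$ is used and $X_n=x$. These measures have finite support. For all $t$ they satisfy
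\[
\sum_{a}\mu_{t,a}-\sum_{e=(s,a,t)}Q(e)\,\mu_{s,a}*[\zeta_e]=1_{t=u}\,[0].
\]
Put $y_{s,a}=\sum_x\mu_{s,a}(x)\beta_x$. This measure has the same Fourier coefficients in $\Omega$ as $\mu_{s,a}*\alpha$. Convolving the last identity with $\alpha$ therefore shows that $y$ is a solution, and it has the stated total masses. Moreover $y_{s,a}*F=\mu_{s,a}*\alpha*F$. By \eqref{eq:small}, the sum of the integrals of the $f_{s,a}$ changes by at most $\delta/2$ when we pass from $y$ to $y*F$. It changes by at most $\delta$ when we pass from $\mu$ to $\mu*\alpha*F$. So $y$ matches $\sigma$.

\medskip\noindent(2.) Let $Y_{s,a}\ge0$ be the density of $y_{s,a}*F$, let $Y_s=\sum_aY_{s,a}$, and let $I$ be the density of $\alpha*F$. Convolution with $F$ removes all frequencies outside $\Omega$. Hence the equations of Figure~\ref{fig:LP} give, \emph{at every point} $x\in\torus^d$,
\begin{equation}\label{eq:pointwise}
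Y_t(x)=1_{t=u}\,I(x)+\sum_{e=(s,a,t)}Q(e)\,Y_{s,a}(x-\zeta_e).
\end{equation}
The strategy $\sigma$ draws a seed $x_0$ with density $I$. At time $n$, in state $s$, it computes $x=x_0+X_n$ and plays $a$ with probability $Y_{s,a}(x)/Y_s(x)$. If $Y_s(x)=0$, it plays a fixed action.

Let $O^n_s(x)$ be the density of the expected number of visits to $(s,x)$ before time $n$. We have $O^0_s=0$. Suppose $O_s^n\le Y_s$ for all $s$. Then the density of uses of $(s,a)$ before time $n$ is at most $Y_{s,a}$, and \eqref{eq:pointwise} gives $O_t^{n+1}\le Y_t$. By induction, the density of all uses of $(s,a)$ is at most $Y_{s,a}$. This proves the bound on the number of uses. In particular, $\sigma$ stops almost surely.

For the stop actions, both the densities of uses and the functions $Y_{s,a}$ have total mass $1$. So they are equal almost everywhere. In other words, the joint distribution of $(s_\tau,a_\tau)$ and $x_0+X_\tau$ is given by the measures $y_{s,a}*F$. Since $\E\|x_{0,j}\|\le\delta$, it follows from \eqref{eq:small} that $y$ matches $\sigma$.
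\end{proof}

The strategy in (2.) has infinite memory, but a finite description. It is determined by $y$ and the labels, and its probabilities are ratios of explicit trigonometric polynomials. The strategies in the next section are assembled from strategies of this form.

\section{Approximate multi-objective model checking}\label{sec:approx}

\begin{theorem}\label{thm:approx}
Given an MEMDP $M$ with $k$ environments and parity objectives, and a rational $\epsilon\in(0,\frac12]$, we can compute an $\epsilon$-approximate Pareto curve, and a strategy achieving each of its points, in time polynomial in $|M|$ and $(k/\epsilon)^k$.
\end{theorem}

We first construct covers, by induction on the set of environments under consideration. For $K\subseteq\{1,\dots,k\}$, let $U_s^K\subseteq[0,1]^K$ be the achievable set from state $s$ when only the environments in $K$ are present. Every vector that we compute comes with a strategy that achieves it. Fix an integer $R\ge\max(k,8)$.

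\begin{lemma}\label{lem:step}
Let $K\neq\emptyset$. Suppose we have $\eta$-covers of $U_s^{K\setminus\{i\}}$ for all states $s$ and all $i\in K$. Then, for any state $u$, we can compute an $(\eta+(k+12)/R)$-cover of $U_u^K$ contained in $\{0,\frac1R,\dots,1\}^K$. The time is polynomial in $|M|$, in $R^k$, and in the size of the given sets of vectors.
\end{lemma}

We need some preparation for the proof. Let $d=|K|$. Vectors are now indexed by $K$.

\medskip\noindent{\bf Stopping strategies.}
Call $s$ \emph{settled} if it lies in an end component on which all $P_i$, $i\in K$, coincide, and which satisfies all $\varphi_i$, $i\in K$. In that case $\one\in U_s^K$. Let $Z_s\subseteq U_s^K$ consist of the vectors in the given covers at $s$, with $0$ in the missing coordinate, together with $\one$ if $s$ is settled.

Let $Q=\frac1d\sum_{i\in K}P_i$. \emph{Expectations $\E$ refer to the ordinary MDP with transition function $Q$.} For a transition $e$ of this MDP let $\rho_e=(P_i(e)/Q(e))_{i\in K}$. For a run with transitions $e_0,e_1,\dots$, let $L_n=\prod_{m<n}\rho_{e_m}$. The probability of a history of length $n$ in environment $i$ is $L_{n,i}$ times its probability under $Q$. Each $L_{n,i}$ is a nonnegative martingale of mean $1$. The coordinates of $\rho_e$ have average $1$, so their product is at most $1$. Consequently
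\begin{equation}\label{eq:amgm}
\rho_e\le d\one\qquad\text{and}\qquad\min_iL_{n,i}\le1 .
\end{equation}

A \emph{stopping strategy} plays until a time $\tau$, which is almost surely finite under $Q$, and then selects a vector $z\in Z_{s_\tau}$. Its \emph{yield} is $\E[L_\tau z]$. The yield is achievable: follow the stopping strategy, and then switch to the strategy that achieves $z$. The next lemma shows that little is lost by stopping as soon as some likelihood becomes large or small.

\begin{lemma}\label{lem:local}
For every $r\in U_u^K$ there is a stopping strategy with bounded $\tau$ such that $L_n\in[1/R,R]^K$ for all $n<\tau$, and whose yield is at least $r-(\eta+(d+2)/R)\one$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a strategy without a seed that achieves $r$. Let $c_n\in U^K_{s_n}$ be the vector obtained from $s_n$ by the continuation of $\sigma$ after the first $n$ steps. Let $T$ be the first time at which $s_n$ is settled or $L_n\notin[1/R,R]^K$. We follow $\sigma$ until $\tau=\min(T,m)$, for a large integer $m$. Parity conditions do not depend on finite prefixes, so $\E[L_\tau c_\tau]\ge r$.

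Put $\ell_n=0$ if $s_n$ is settled, and $\ell_n=\min_iL_{n,i}c_{n,i}$ otherwise. By \eqref{eq:amgm}, $\ell_n\le1$. If $s_\tau$ is settled, select $z=\one$. Otherwise take an index $i$ attaining the minimum, and select $z\in Z_{s_\tau}$ with $z_j\ge c_{\tau,j}-\eta$ for all $j\ne i$. In both cases
\[
L_\tau z\ge L_\tau c_\tau-\eta L_\tau-\ell_\tau\one .
\]
Since $\E L_\tau=\one$, it remains to show that $\E\ell_\tau\le(d+2)/R$ for large $m$.

On the event $T\le m$ we have $\ell_\tau\le1/R$, unless some $L_{\tau,i}$ exceeds $R$. By Markov's inequality, this has probability at most $d/R$. So the event $T\le m$ contributes at most $(d+1)/R$.

We claim that $\ell_n\to0$ almost surely on the event $T=\infty$. On this event $L_n$ converges to a positive vector. There are only finitely many transitions, so from some point on all transitions taken have $\rho_e=\one$. Thus the environments coincide on the end component that is used infinitely often. Its states are not settled, so the run violates some $\varphi_i$.

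By L\'evy's zero-one law, $c_{n,i}\to0$ on the complement of $\varphi_i$, outside a set that is null in environment $i$. That set is also null for the restriction of the $Q$-measure to $\{T=\infty\}$. Indeed, this restriction is at most $R\Pr_i^\sigma$, as one checks on cylinders using $L_{n,i}\ge1/R$. Since $L_{n,i}\le R$, the claim follows. By dominated convergence, the event $T>m$ contributes at most $1/R$ when $m$ is large.
\end{proof}

\noindent{\bf The stopping MDP.}
Call a transition $e$ \emph{abrupt} if some coordinate of $\rho_e$ is less than $R^{-2}$. The strategy of Lemma~\ref{lem:local} stops immediately after any abrupt transition. We build this rule into a stopping MDP $N$. Start with the MDP given by $Q$. At each state $s$ add a stop action with \emph{prize} $z$, for every $z\in Z_s$. Redirect each abrupt transition $e=(s,a,t)$ to a new state of its own. That state has only stop actions, with prizes $\rho_ez$ for $z\in Z_t$. All prizes lie in $[0,R]^K$.

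Put $\xi_e=0$ if $e$ is abrupt, and $\xi_e=\ln\rho_e$ otherwise. Let $\Xi=\sum_{n<\tau}\xi_{e_n}$, and let $\pi$ be the prize of the stop action taken. An almost surely stopping strategy of $N$ is a stopping strategy in the earlier sense, and its yield is $\E[e^\Xi\pi]$. Let $\kappa_e=\|\rho_e-\one\|_2^2$. We call $\E\sum_{n<\tau}\kappa_{e_n}$ the \emph{cost} of the strategy.

\begin{lemma}\label{lem:cost}\mbox{}
\begin{enumerate}[(a.)]
\item The strategy of Lemma~\ref{lem:local} has cost at most $R^5$, and $e^\Xi\in[R^{-3},R^2]^K$.
\item If a strategy of $N$ stops almost surely and has cost at most $R^5$, then $\E\|\Xi\|_2\le2R^7$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a.) We have $L_{\tau,i}\le dR$ and $\E L_{\tau,i}=1$. Martingale increments are orthogonal, so
\[
dR\ \ge\ \E L_{\tau,i}^2\ \ge\ \E\sum_{n<\tau}L_{n,i}^2(\rho_{e_n,i}-1)^2\ \ge\ R^{-2}\,\E\sum_{n<\tau}(\rho_{e_n,i}-1)^2 .
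\]
Summing over $i$ bounds the cost by $d^2R^3\le R^5$. The vector $e^\Xi$ equals $L_{\tau-1}$ if the last transition is abrupt, and $L_\tau$ otherwise. In both cases it lies in the stated range.

(b.) We claim that $\|\xi_e-(\rho_e-\one)\|_2\le R^2\kappa_e$ for all $e$. If $e$ is not abrupt, this follows from $0\le x-1-\ln x\le(x-1)^2/x$. If $e$ is abrupt, it follows from $\|\rho_e-\one\|_2\ge\frac12$. The partial sums of the vectors $\rho_{e_n}-\one$ form a martingale whose second moment is at most the cost. Therefore $\E\|\Xi\|_2\le R^{5/2}+R^7$.
\end{proof}

Part (b.) allows us to keep track of $\Xi$ only modulo a large period. This is how the torus enters.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Put $H=R^{12}$ and $\delta=R^{-16}$. For each transition choose a vector $\zeta_e$ of exact numbers with
\[
\|H\zeta_e-\xi_e\|_\infty\le R^{-9}\kappa_e .
\]
If $\kappa_e=0$ we take $\zeta_e=0$. Otherwise $\kappa_e$ is a positive rational of polynomial size, so polynomially many bits of precision suffice. Define
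\[
\psi(x)=R^2\exp\bigl(-\dist(x,\,2\ln R+H\integer)\bigr).
\]
This function has period $H$, is bounded by $R^2$, and is $R^2$-Lipschitz. It equals $e^x$ on $[-H/4,\,2\ln R]$, and it is at most $e^x$ for all $x\ge-H/4$.

Take the linear program of Figure~\ref{fig:LP} for $N$ with these labels, and add the constraint
\begin{equation}\label{eq:budget}
\sum_{e=(s,a,t)}Q(e)\,\kappa_e\sum_gy(s,a,g)\le R^5 .
\end{equation}
Let $\pi(s,a)$ be the prize of a stop action. For $i\in K$ define the linear objective
\[
r_i(y)=\sum_{(s,a)\text{ stop}}\ \sum_g q_i(s,a,g)\,y(s,a,g),
\]
where $q_i(s,a,g)$ is a rational number within $1/R$ of $\pi_i(s,a)\psi(Hg_i)$.

Suppose that $y$ matches a strategy of cost at most $R^5$. Then
\begin{equation}\label{eq:compare}
\bigl|r_i(y)-\E[\pi_i\psi(\Xi_i)]\bigr|\ \le\ \frac1R+2\delta R^3H+R^3R^{-9}R^5\ =\ \frac4R .
\end{equation}
The three terms account for the rounding of the coefficients, for the error in matching, and for replacing each $H\zeta_e$ by $\xi_e$. We draw two conclusions.

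First, let $y$ be feasible. The strategy given by Theorem~\ref{thm:LP}(2.) has cost at most $R^5$, by \eqref{eq:budget}. By Lemma~\ref{lem:cost}(b.), the event $\Xi_i<-H/4$ has probability at most $8R^{-5}$. Hence its yield satisfies
\begin{equation}\label{eq:sound}
\E[\pi_ie^{\Xi_i}]\ \ge\ \E[\pi_i\psi(\Xi_i)]-8R^{-2}\ \ge\ r_i(y)-5/R .
\end{equation}

Second, let $r\in U_u^K$. Apply Theorem~\ref{thm:LP}(1.) to the strategy of Lemma~\ref{lem:local}. By Lemma~\ref{lem:cost}(a.), the resulting solution $y$ satisfies \eqref{eq:budget}, and $\psi(\Xi_i)=e^{\Xi_i}$ under this strategy. So \eqref{eq:compare} gives
\begin{equation}\label{eq:complete}
r_i(y)\ge r_i-\eta-(d+6)/R\qquad(i\in K).
\end{equation}

Now, for each $z\in\{0,\frac1R,\dots,1\}^K$, test whether there is a feasible $y$ with $r_i(y)\ge z_i+5/R$ for all $i$ such that $z_i>0$. Output those $z$ that pass the test. By \eqref{eq:sound}, each of them is achieved by the strategy obtained from $y$. For every feasible $y$, rounding down shows that some output vector is at least $r(y)-(6/R)\one$. By \eqref{eq:complete}, the output is an $(\eta+(d+12)/R)$-cover. We have solved $(R+1)^d$ rational linear programs, each of size polynomial in the stated parameters.
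\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
For $K=\emptyset$ the empty vector forms a $0$-cover. Given $\eta\in(0,1)$, put $R=\lceil k(k+12)/\eta\rceil$. Apply Lemma~\ref{lem:step} to all states and all sets $K$, in order of increasing size. This produces an $\eta$-cover of $U$ in time polynomial in $|M|$ and $R^k$. Each strategy is stored as one solution of a linear program, with pointers to the strategies used after stopping.

It remains to turn additive error into relative error. We do this by a Doob transform in each environment separately. Let $h_i(s)$ be the maximum probability of $\varphi_i$ from $s$ in environment $i$ alone. Coordinates with $h_i(u)=0$ are identically zero and can be dropped. Add an absorbing state $\bot$ that violates all objectives. For $h_i(s)>0$ put
\[
P_i'(t\mid s,a)=P_i(t\mid s,a)\,h_i(t)/h_i(s).
\]
These numbers sum to at most $1$. Send the remaining probability to $\bot$, and send all of it there if $h_i(s)=0$.

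Fix a strategy. The new probability of a history ending in $s\ne\bot$ is its old probability times $h_i(s)/h_i(u)$. The bounded supermartingale $h_i(s_n)$ has a limit $h_\infty$. So, on runs that avoid $\bot$, the new measure has density $h_\infty/h_i(u)$ with respect to the old one. Now $h_i(s_n)$ is at least the conditional probability of $\varphi_i$ given the history. By L\'evy's law, $h_\infty=1$ almost surely on $\varphi_i$. Thus the transformation divides $t_i^\sigma$ by $h_i(u)$, for every $\sigma$.

Such a scaling preserves approximate Pareto curves. We may therefore assume that every unit vector is achievable, and hence that $\one/k$ is. Compute an $(\epsilon/k)$-cover $Z$. For $z\in Z$, the vector
\[
z'=\frac1{1+\epsilon}\,z+\frac\epsilon{1+\epsilon}\cdot\frac{\one}{k}
\]
is achieved by a mixture of strategies that we have computed. Since $(1+\epsilon)z'=z+(\epsilon/k)\one$, the vectors $z'$ form an $\epsilon$-approximate Pareto curve.
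\end{proof}

\section{Exact multi-objective model checking}\label{sec:exact}

From now on, the objective in every environment is to reach one common absorbing target.

\begin{theorem}\label{thm:exact}\mbox{}
\begin{enumerate}[(1.)]
\item For two environments, it is undecidable whether some strategy reaches the target with probability at least $71/120$ in both. The same holds with strict inequalities.
\item For three environments, it is undecidable whether the worst-case value is at least $3/8$.
\end{enumerate}
\end{theorem}

The two statements are different in kind, because the worst-case value need not be attained. We begin with two devices that are used here and in the next section.

A \emph{reward system} assigns to each action $a$ at $s$ rational vectors $p(t\mid s,a)\in[0,1]^k$ and a rational reward vector $b(s,a)$, with
\[
\sum_tp_i(t\mid s,a)+|b_i(s,a)|\le1\qquad(i=1,\dots,k).
\]
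In environment $i$ the play ends with the missing probability $m_i=1-\sum_tp_i(t\mid s,a)$. In all our systems, the probability that the play survives $n$ steps decreases geometrically, uniformly over strategies. We obtain an MEMDP by sending probability $(m_i+b_i)/2$ to the target and $(m_i-b_i)/2$ to a losing sink. If $J_i^\sigma$ is the expected total reward in environment $i$, then $t_i^\sigma=(1+J_i^\sigma)/2$.

For a \emph{weight vector} $w\ge0$, let $W_s(w)$ be the supremum of $w\cdot J^\sigma$ over strategies starting at $s$. This function is positively homogeneous. Continuations after different first steps can be chosen independently, so
\begin{equation}\label{eq:bellman}
W_s(w)=\max_{a\in\Gamma_s}\Bigl(b(s,a)\cdot w+\sum_tW_t\bigl(p(t\mid s,a)\,w\bigr)\Bigr).
\end{equation}
Note that $\sup_\sigma\sum_it_i^\sigma=(k+W_u(\one))/2$. The second device converts such sums into minima.

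\begin{lemma}\label{lem:balance}
From $M$ we can construct in polynomial time an MEMDP $M^+$, with the same number $k$ of environments, such that the following holds for every $c$. Some strategy of $M$ has $\sum_it_i^\sigma\ge c$ if and only if some strategy of $M^+$ has $\min_it_i^\sigma\ge\frac{c+k}{k(k+1)}$.
\end{lemma}

\begin{proof}
With probability $1/(k+1)$, $M^+$ starts $M$. Otherwise it asks the controller to name the environment, and moves to the target exactly if the answer is correct. Its strategies give the vectors $(t+kq)/(k+1)$, where $t$ comes from a strategy of $M$ and $q$ is a probability vector. The average of the coordinates is $(\sum_it_i+k)/(k(k+1))$. All coordinates equal this average when $kq_i=1-t_i+\frac1k\sum_jt_j$, and this defines a probability vector.
\end{proof}

We reduce from the halting problem for deterministic two-counter machines, started in state $q_0$ with both counters zero \cite{Min67}. A machine is a finite list of \emph{rules}. Each has a source state, a guard, an update and a destination state. A guard is $c_j=0$, or $c_j>0$, or is always true. An update changes at most one counter by $\pm1$, and decrements $c_j$ only under the guard $c_j>0$. The halting state has no rules. In every other configuration, exactly one rule applies.

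We prove the simpler statement first.

\begin{proof}[Proof of Theorem~\ref{thm:exact}(2.)]
Code the counters by $x=2^{-c_1}3^{-c_2}$. At the states of the machine, the weight vector will have the form $w_0(1,x,x^2)$ with $w_0,x>0$. A guard corresponds to a set $A$ of codes, whose only accumulation point is $0$.

For each guard we construct an \emph{audit}. Its first step has reward $(0,0,-\frac14)$ and continues with probabilities $(\frac12,\frac12,0)$. The controller then repeatedly picks a factor $f\in\{\frac12,\frac13\}$, which continues with probabilities $(f^2,f,0)$ and no reward. Whenever the product $\xi$ of the factors picked so far lies in $A$, the controller may finish with reward $(-\frac12,1,0)$. This last condition depends only on which factors have been used, so finitely many states suffice. On entry with weight $w_0(1,x,x^2)$, the weighted total reward is
\[
-\tfrac14w_0x^2+\tfrac12w_0\bigl(\xi x-\tfrac12\xi^2\bigr)=-\tfrac14w_0(x-\xi)^2 ,
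\]
where $\xi=0$ if the controller never finishes. So the value of the audit is $-\frac14w_0\dist(x,A)^2$. It is zero if $x\in A$, and negative otherwise.

At a state $q$ of the machine, the controller picks any rule with source $q$. Suppose its update multiplies the code by $a\le3$. The play enters the audit of its guard with probabilities $\frac1{20}(1,1,1)$, and its destination with probabilities $\frac1{20}(1,a,a^2)$. There is no immediate reward. The halting state ends the play with reward $(-1,0,0)$.

Every audit contributes at most zero, so $W_q\le0$ on weights of the above form. If the machine does not halt, following its computation gives $W_{q_0}(\one)=0$. If it halts, then $W<0$ at every configuration of the computation, by backward induction using \eqref{eq:bellman}. Indeed, the correct rule leads to a negative value, and any other rule fails its audit. Thus $\sup_\sigma\sum_it_i^\sigma\ge\frac32$ if and only if the machine does not halt. Now apply Lemma~\ref{lem:balance}.
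\end{proof}

With two environments, the square of the code is no longer available. We use the ratio of the two weights only as a clock, and let value iteration carry out the computation.

\begin{lemma}\label{lem:recurrence}
From a two-counter machine we can compute a finite set $S$, an element $h\in S$, finite nonempty sets $C_s$ of rational probability vectors on $S$, and a rational vector $Y(0)\in[\frac14,\frac12]^S$, such that the sequence defined by
\[
Y_s(n+1)=\max_{c\in C_s}\ c\cdot Y(n)
\]
satisfies $Y_h(n)\ge\frac38$ for all $n$. The inequality is strict for some $n$ if and only if the machine halts.
\end{lemma}

\begin{proof}
Let $(q_j,c_1,c_2)$ be the configuration after $j$ steps. We associate with it the \emph{time} $n_j=2^{c_1}3^{c_2}7^{j+1}$. A guard is then a condition on the time modulo $6$. A rule $\iota$ multiplies the time by a number $a_\iota\in\{7,14,21,\frac72,\frac73\}$, and $a_\iota n$ is an integer whenever $n$ satisfies its guard. For $n\ge7$ define
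\[
\bigl(B_\iota(n),G_\iota(n)\bigr)=
\begin{cases}
(2x-x^2,\,-x^2)\ \text{ with }x=2^{\,n+2-a_\iota n}&\text{if $n$ satisfies the guard of $\iota$,}\\
(-1,-1)&\text{otherwise.}
\end{cases}
\]
In the first case $0<x\le1$.

We introduce a \emph{pulse} $p_q$ for each state $q$, and a \emph{timer} $(b_\iota,g_\iota)$ for each rule $\iota$. At time $7$, we let $p_{q_0}=1$, all other pulses be $0$, and all timers be $(0,-1)$. If $\iota$ has source $q$, the updates are
\begin{align*}
b_\iota(n+1)&=\max\{\,2b_\iota(n)+2g_\iota(n),\ \ B_\iota(n)+p_q(n)-1\,\},\\
g_\iota(n+1)&=\max\{\,4g_\iota(n),\ \ G_\iota(n)+p_q(n)-1\,\},\\
p_{q'}(n+1)&=\max\bigl(\{0\}\cup\{4b_\iota(n)-3:\iota\text{ has destination }q'\}\bigr).
\end{align*}

Call a timer \emph{idle} if $b\le0$ and $g\le-1$. Say that it \emph{shows} $x$ if $(b,g)=(2x-x^2,-x^2)$. Say that $\iota$ is \emph{triggered} at $n$ if $p_q(n)=1$ and $n$ satisfies its guard. Suppose the pulses at time $n$ are $0$ or $1$. If $\iota$ is not triggered, the second entries of its two maxima are at most $0$ and $-1$, respectively. The following facts are then immediate.
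\begin{itemize}
\item An idle timer that is not triggered stays idle.
\item An idle timer that is triggered at $n$ shows $2^{\,n+2-a_\iota n}$ at time $n+1$.
\item A timer that is not triggered and shows $x\in(0,\frac12]$ next shows $2x$. If it shows $1$, it is next idle.
\item The quantity $4b-3$ is $1$ if the timer shows $1$. It is at most $0$ if the timer is idle or shows $x\in(0,\frac12]$.
\end{itemize}

Suppose that at time $n_j$ all timers are idle, $p_{q_j}=1$, and the other pulses are $0$. If $q_j$ is the halting state, all later pulses are $0$. Otherwise exactly the applicable rule is triggered. For $n_j<n<n_{j+1}$, its timer shows $2^{\,n+1-n_{j+1}}$, the other timers are idle, and all pulses are $0$. At time $n_{j+1}$ our supposition holds again. By induction, $p_q(n)$ is $1$ if $(q,n)=(q_j,n_j)$ for some $j$, and is $0$ otherwise. Let $h$ be the pulse of the halting state.

It remains to normalize the recurrence. On each residue class modulo $6$, the sequences $B_\iota$ and $G_\iota$ are sums of rational geometric sequences. So they, and the constant sequence $1$, are among the coordinates of a sequence of rational vectors generated by a fixed rational matrix. Adjoin these coordinates and their negatives as new variables. After shifting time by $7$, we obtain a recurrence $X_s(n+1)=\max_c\,c\cdot X(n)$ in which all vectors $c$ are nonnegative.

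Adjoin one more variable that is identically zero, and use its coefficient to make all vectors $c$ have the same sum $A\ge1$. Put $Y(n)=\frac38\one+\theta A^{-n}X(n)$, with a rational $\theta>0$ small enough that $Y(0)\in[\frac14,\frac12]^S$. This sequence satisfies the recurrence with the probability vectors $c/A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(1.)]
We build a reward system on the set $S$ of Lemma~\ref{lem:recurrence}. At $s$,  one action ends the play with reward $Y_s(0)\,(2,-1)$. For each $c\in C_s$, another action has no reward and moves to $t$ with probabilities $c_t\,(\frac14,\frac18)$. Equation \eqref{eq:bellman} becomes
\[
W_s(x,1)=\max\Bigl\{Y_s(0)(2x-1),\ \ \tfrac18\max_{c\in C_s}\sum_tc_tW_t(2x,1)\Bigr\}.
\]
We have $0\le W_s(x,1)\le x$, since the controller can avoid all rewards, and always $J_1^\sigma\le1$ and $J_2^\sigma\le0$. At $x=1$, the first entry is at least $\frac14$ and the second is at most $\frac14$. For $x\le\frac12$, the first entry is at most $0$ and the second is at least $0$. By induction,
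\[
W_s(2^{-n},1)=8^{-n}Y_s(n)\qquad(n\ge0).
\]

Add an initial state $u$ with one action and no reward. It returns to $u$ with probabilities $(\frac14,\frac12)$ and moves to $h$ with probabilities $(\frac12,\frac12)$. Then
\[
W_u(1,1)=\sum_{n\ge0}2^{-n-1}W_h(2^{-n},1)=\frac12\sum_{n\ge0}16^{-n}Y_h(n)\ \ge\ \frac15,
\]
with strict inequality exactly if the machine halts. In the corresponding MEMDP, the supremum of $t_1^\sigma+t_2^\sigma$ exceeds $\frac{11}{10}$ if the machine halts, and equals $\frac{11}{10}$ otherwise.

To deal with non-strict thresholds, consider a second MEMDP. Its controller may toss a coin as often as it likes, with heads probability $\frac13$ in one environment and $\frac23$ in the other. It reaches the target by naming the environment correctly, and has one attempt. By the law of large numbers, the supremum of $t_1^\sigma+t_2^\sigma$ is $2$. It is not attained, because any answer given with positive probability in one environment is also given with positive probability in the other.

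Start each of the two MEMDPs with probability $\frac12$. If the machine halts, some strategy has $t_1^\sigma+t_2^\sigma>\frac{31}{20}$. If it does not, every strategy has $t_1^\sigma+t_2^\sigma<\frac{31}{20}$. Lemma~\ref{lem:balance} turns this threshold into $(\frac{31}{20}+2)/6=\frac{71}{120}$.
\end{proof}

\section{Approximation with many environments}\label{sec:many}

In the \emph{gap problem} we are given an MEMDP and rationals $r$ and $\epsilon>0$, in binary. We must distinguish the case that the value is at least $r+\epsilon$ from the case that it is at most $r$.

\begin{theorem}\label{thm:exptime}
The gap problem is EXPTIME-complete, both for the worst-case value and for the average value. The upper bound holds for parity objectives, and the lower bound for a common reachability target.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:approx}.

For the lower bound we use a theorem of Goldwasser, Kalai and Rothblum \cite{GKR15}: every language in P has a public-coin interactive proof whose verifier runs in polynomial time and logarithmic space. Apply it to an exponentially padded version of a language in EXPTIME. The padding need not be stored. We obtain a polynomial-space machine with existential and fair random moves that always halts within $T$ steps, where $T$ has polynomially many bits. Its maximum acceptance probability is at least $\frac23$ on members of the language, and at most $\frac13$ on other inputs.

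For a given input, we may assume the following form. There are $m$ binary cells, initially $0$. There are polynomially many control states, which include the head positions. In each step, a move is chosen from a list determined by the control state and the scanned bit. The move writes a bit and selects one of two control states, possibly equal, by a fair coin.

Put
\[
\gamma=\frac1{16T},\qquad\lambda=1+\gamma,\qquad\beta=1-4\gamma,\qquad\theta=\frac{\gamma^3}4 .
\]
We construct a reward system on the control states. It has $k=2m+1$ environments, named $0$, $(j,1)$ and $(j,2)$ for $1\le j\le m$. Starting from $\one$, the weight vector will always satisfy $w_{(j,l)}=w_0x_j^l$ for some numbers $x_j$. The intention is that $x_j=\lambda^c$ when cell $j$ holds the bit $c$.

When cell $j$ is scanned, the controller claims that it holds a bit $c$, and picks a move that is legal for $c$. Suppose the move writes $c'$. The play continues with probability $\beta\lambda^{l(c'-c)}$ in environment $(j,l)$, and with probability $\beta$ in all others. These probabilities are divided equally between the two outcomes of the coin. The reward vector $b$ is defined by
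\[
b\cdot w=-\frac\gamma4\bigl(w_{(j,2)}-2\lambda^cw_{(j,1)}+\lambda^{2c}w_0\bigr),
\]
which equals $-\frac\gamma4w_0(x_j-\lambda^c)^2$ on weights of the above form. An accepting state ends the play with reward $\theta$ in environment $0$, and $0$ elsewhere. A rejecting state ends it with no reward. This is a reward system, because $\beta\lambda^2\le1-\gamma$ and $|b_i|\le\gamma$.

As long as all claims are true, the numbers $x_j$ code the tape, and the claims contribute no weighted reward. A first false claim, made at weight $w$, contributes $-\theta w_0$. Everything after it contributes at most $\theta w_0$, since claims never contribute a positive amount. A truthful continuation contributes at least $0$. Hence $W_u(\one)$ is the supremum over truthful strategies.

Such a strategy earns $\theta$ times the probability of acceptance, discounted by $\beta$ per step. Since $\beta^T\ge\frac34$, we have $W_u(\one)\ge\theta/2$ on members of the language, and $W_u(\one)\le\theta/3$ otherwise. This is a gap of $\theta/(12k)$ in the average value. By Lemma~\ref{lem:balance}, it gives a gap of $\theta/(12k(k+1))$ in the worst-case value. All numbers involved have polynomially many bits.
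\end{proof}

\section{Concluding remarks}

The results extend to a larger class of partially observable MDPs. Such an MDP is \emph{posterior-deterministic} if the state, the action and the next observation together determine the next state. Reachability values in this class were shown to be approximable in \cite{FGKPV26}. Suppose there are $n$ states, of which $k$ can be initial. Take one environment for each initial state. As the visible state, take the last observation together with the $k$ current states to which these candidates have led, marking those that have been ruled out. The result is an MEMDP with at most $(n+1)^k$ states per observation. Conversely, every MEMDP is posterior-deterministic. So approximating parity values in this class is EXPTIME-complete, and has a fully polynomial scheme for fixed $k$.

We have not tried to optimize the exponents in Theorem~\ref{thm:approx}, and they are far too large for direct use. Two further questions remain open. Part (2.) of Theorem~\ref{thm:exact} uses three environments. For two, the proof of part (1.) shows that the comparisons ``$>$'' and ``$=$'' between the worst-case value and a rational are undecidable, but it does not settle ``$\ge$''. Also, our linear program depends on the fact that likelihood updates commute. It would be interesting to know whether a polynomial scheme exists when the environment can change a bounded number of times without being observed.

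\begin{thebibliography}{ACKWW20}

\bibitem[ACKWW20]{ACKWW20}
P.~Ashok, K.~Chatterjee, J.~K\v{r}et\'{\i}nsk\'y, M.~Weininger, and T.~Winkler.
Approximating values of generalized-reachability stochastic games. In \emph{LICS}, 2020.

\bibitem[BK08]{BK08}
C.~Baier and J.-P.~Katoen. \emph{Principles of Model Checking}. MIT Press, 2008.

\bibitem[BKNPS19]{BKNPS19}
N.~Balaji, S.~Kiefer, P.~Novotn\'y, G.~A.~P\'erez, and M.~Shirmohammadi.
On the complexity of value iteration. In \emph{ICALP}, 2019.

\bibitem[BR26]{BR26}
B.~Bordais and J.-F.~Raskin.
Multi-environment MDPs with prior and universal semantics. Preprint, 2026.

\bibitem[BF16]{BF16}
R.~Brenguier and V.~Forejt.
Decidability results for multi-objective stochastic games. In \emph{ATVA}, 2016.

\bibitem[CDRS25]{CDRS25}
K.~Chatterjee, L.~Doyen, J.-F.~Raskin, and O.~Sankur.
The value problem for multiple-environment MDPs with parity objective. In \emph{ICALP}, 2025.

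\bibitem[CFKSW13]{CFKSW13}
T.~Chen, V.~Forejt, M.~Kwiatkowska, A.~Simaitis, and C.~Wiltsche.
On stochastic games with multiple objectives. In \emph{MFCS}, 2013.

\bibitem[Con72]{Con72}
J.~H.~Conway. Unpredictable iterations. In \emph{Proc.\ Number Theory Conference}, Boulder, 1972.

\bibitem[CY98]{CY98}
C.~Courcoubetis and M.~Yannakakis.
Markov decision processes and regular events. \emph{IEEE Trans.\ Automatic Control}, 43(10), 1998.

\bibitem[EKVY08]{EKVY08}
K.~Etessami, M.~Kwiatkowska, M.~Y.~Vardi, and M.~Yannakakis.
Multi-objective model checking of Markov decision processes. \emph{Logical Methods in Computer Science}, 4(4:8), 2008.

\bibitem[FGKPV26]{FGKPV26}
N.~Fijalkow, A.~Ghosh, R.~Kniazev, G.~A.~P\'erez, and P.~Vandenhove.
Computing the reachability value of posterior-deterministic POMDPs. Preprint, 2026.

\bibitem[GKR15]{GKR15}
S.~Goldwasser, Y.~T.~Kalai, and G.~N.~Rothblum.
Delegating computation: interactive proofs for muggles. \emph{J.~ACM}, 62(4), 2015.

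\bibitem[Kry00]{Kry00}
N.~V.~Krylov.
On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients. \emph{Probab.\ Theory Related Fields}, 117, 2000.

\bibitem[KECM21]{KECM21}
J.~Kwon, Y.~Efroni, C.~Caramanis, and S.~Mannor.
RL for latent MDPs: regret guarantees and a lower bound. In \emph{NeurIPS}, 2021.

\bibitem[LHPT08]{LHPT08}
J.~B.~Lasserre, D.~Henrion, C.~Prieur, and E.~Tr\'elat.
Nonlinear optimal control via occupation measures and LMI-relaxations. \emph{SIAM J.~Control Optim.}, 47(4), 2008.

\bibitem[LD11]{LD11}
J.~Li and A.~Deshpande.
Maximizing expected utility for stochastic combinatorial optimization problems. In \emph{FOCS}, 2011.

\bibitem[MHC03]{MHC03}
O.~Madani, S.~Hanks, and A.~Condon.
On the undecidability of probabilistic planning and related stochastic optimization problems. \emph{Artificial Intelligence}, 147, 2003.

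\bibitem[Min67]{Min67}
M.~L.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem[Mon19]{Mon19}
D.~Monniaux.
On the decidability of the existence of polyhedral invariants in transition systems. \emph{Acta Informatica}, 56, 2019.

\bibitem[PY00]{PY00}
C.~H.~Papadimitriou and M.~Yannakakis.
On the approximability of trade-offs and optimal access of web sources. In \emph{FOCS}, 2000.

\bibitem[PB20]{PB20}
J.~Piribauer and C.~Baier.
On Skolem-hardness and saturation points in Markov decision processes. In \emph{ICALP}, 2020.

\bibitem[RS14]{RS14}
J.-F.~Raskin and O.~Sankur.
Multiple-environment Markov decision processes. In \emph{FSTTCS}, 2014.

\bibitem[SKD21]{SKD21}
L.~N.~Steimle, D.~L.~Kaufman, and B.~T.~Denton.
Multi-model Markov decision processes. \emph{IISE Transactions}, 53(10), 2021.

\bibitem[VJJ23]{VJJ23}
M.~van der Vegt, N.~Jansen, and S.~Junges.
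Robust almost-sure reachability in multi-environment MDPs. In \emph{TACAS}, 2023.

\bibitem[Wal47]{Wal47}
A.~Wald. \emph{Sequential Analysis}. Wiley, 1947.

\end{thebibliography}

\end{document}
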